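\documentclass[11pt]{article}
\usepackage{amsthm, amsmath, amssymb, enumerate}
\usepackage[margin = 1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ext}{\mathrm{ex}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}

\title{The extremal number of incidence graphs without percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Baek, Conlon and Lee proved that if $H$ is a generalised face-incidence graph whose larger part has $t$ vertices, then $\ext(n,H)=O(n^{2-c})$ with $c=\frac{v(H)-t-1}{e(H)-t}$. Their proof uses the Bruhat order to construct percolating sequences of Cauchy--Schwarz inequalities and then appeals to theorems of Conlon and Lee and of Janzer and Sudakov. We give a short proof, including the supersaturation form of the result, that needs none of these ingredients. It rests on a maximum principle for functions on the subsets of an orbit of a reflection group. Applied twice, this principle yields both Sidorenko's inequality for $H$ and a sharp bound on the number of degenerate homomorphisms from $H$.
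\end{abstract}

\section{Introduction}

When a graph $H$ has a mirror symmetry, the Cauchy--Schwarz inequality compares a count of homomorphisms from $H$ with the two counts obtained by keeping one side of the mirror and reflecting it onto the other. A single such \emph{fold} is easy to analyse. The difficulty usually lies in finding a sequence of folds that leads somewhere useful. In this paper, we show that in one recent application no such sequence has to be found.

The application concerns the \emph{extremal number} $\ext(n,H)$, the maximum size of an $H$-free graph of order $n$. F\"uredi~\cite{Fu91} (see also~\cite{AKS03}) showed that $\ext(n,H)=O(n^{2-1/r})$ whenever $H$ is bipartite and all degrees in one part are at most $r$. Conlon and Lee~\cite{CL21} conjectured that the exponent can be lowered if $H$ contains no $K_{r,r}$, and Janzer and Sudakov~\cite{JS24} verified this for hypercubes and bipartite Kneser graphs. Baek, Conlon and Lee~\cite{BCL} then extended the Janzer--Sudakov bound to a class of graphs built from finite reflection groups. The following is the most concrete case of their result.

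\begin{theorem}[Baek--Conlon--Lee]\label{thm:polytope}
Let $0\le k<r<d$ and let $H$ be the bipartite graph recording containment between the $k$-faces and the $r$-faces of a regular $d$-polytope. If the larger part of $H$ has $t$ vertices, then $\ext(n,H)=O(n^{2-c})$ with $c=\frac{v(H)-t-1}{e(H)-t}$.
\end{theorem}

The underlying strategy is due to Janzer and Sudakov, with a related idea appearing independently in work of Kim, Lee, Liu and Tran~\cite{KLLT24}. It needs two inequalities. The first, Sidorenko's inequality, says that a host graph $G$ receives many homomorphisms from $H$. The second says that if many of them identify two vertices of $H$, then many collapse an entire part of $H$ to a point, which is impossible when $G$ has too few stars. In~\cite{BCL}, which contains the only earlier proof that we know of, each inequality comes from a \emph{percolating sequence} of folds. These sequences are built from reduced words and the Bruhat order, and they are converted into the result by means of~\cite[Theorem~3.3]{CL17} and~\cite[Theorem~2.16]{JS24}.

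We keep the strategy, but prove both inequalities by one extremal argument. Regard the vertices of $H$ as unit vectors and take a set $U$ of vertices that maximises a suitably normalised count. By Cauchy--Schwarz, the folds of $U$ are maximisers too. We break ties using an energy that strictly increases under one of the two folds unless $U$ is symmetric in the mirror. The chosen set is then symmetric in every mirror at which we may fold, and a look at its centroid identifies it.

Several of these ideas have a history. Folding a maximiser is a standard way to prove the chessboard estimate of statistical mechanics; see Fr\"ohlich, Israel, Lieb and Simon~\cite{FILS78} and~\cite[Theorem~5.8]{B09}. Frank and Lieb~\cite{FL10} used strict reflection positivity of an energy to show that optimisers of the Hardy--Littlewood--Sobolev inequality are symmetric. The Euclidean picture of $H$ comes from Conlon and Lee~\cite{CL17}, and folds of vertex sets appear in~\cite{C24,JS24}. Our contribution is to replace percolation by the energy tie-break and the centroid argument.

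In Section~\ref{sec:prelim}, we state the general result, Theorem~\ref{thm:main}, and set up the folds. Its proof, which quotes only two textbook facts about reflection groups, is in Section~\ref{sec:max}. We close with two remarks.

\section{Preliminaries}\label{sec:prelim}

Let $(W,S)$ be a finite Coxeter system and, for $I\subseteq S$, write $W_I$ for the subgroup generated by $I$. Take distinct sets $I,J\subseteq S$, each of size $|S|-1$. The corresponding \emph{generalised face-incidence graph} $H$ has the left cosets of $W_I$ as one part and those of $W_J$ as the other, and its edges are the pairs $\{wW_I,wW_J\}$ with $w\in W$. (For $I=J$ one would get a matching, for which $c$ is undefined.) The graphs in Theorem~\ref{thm:polytope} are of this form, as are the hypercubes; see~\cite[Section~2]{BCL} and~\cite[Theorem~3D7]{MS02}.

We fix such a graph $H$ for the rest of the paper, write $v=v(H)$ and $e=e(H)$, let $t$ be the size of its larger part and put
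\[
c=\frac{v-t-1}{e-t}.
\]
We prove the main result of~\cite{BCL} together with its supersaturation form.

\begin{theorem}\label{thm:main}
Every generalised face-incidence graph $H$ satisfies $\ext(n,H)=O(n^{2-c})$. More precisely, there are $C,\delta>0$, depending only on $H$, such that every graph with $n$ vertices and $m\ge Cn^{2-c}$ edges contains at least $\delta m^en^{v-2e}$ labelled copies of $H$.
\end{theorem}

\subsection{A Euclidean model}

The group $W$ acts faithfully by orthogonal maps on $\RR^{|S|}$, each $s\in S$ being the reflection in a hyperplane $\alpha_s^\perp$, where $(\alpha_s)_{s\in S}$ is a basis with the following properties~\cite[Sections~1.3, 1.12 and~6.4]{H90}.
\begin{enumerate}[(a)]
\item For all $w\in W$ and $s\in S$, the coordinates of $w\alpha_s$ in this basis are either all nonnegative or all nonpositive.
\item Distinct points of the cone $D=\{x:\langle x,\alpha_s\rangle\ge0\text{ for all }s\in S\}$ lie in distinct orbits, and the stabiliser of $x\in D$ is generated by those $s\in S$ that fix $x$.
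\end{enumerate}
We call the hyperplanes $(w\alpha_s)^\perp$ \emph{mirrors}. They are permuted by $W$, and the reflections in them generate $W$. The two closed half-spaces bounded by a mirror $M$ are denoted by $M^+$ and $M^-$.

\begin{lemma}\label{lem:model}
The vertices of $H$ can be identified with unit vectors in $\RR^{|S|}$ so that
\begin{enumerate}[(i)]
\item $W$ acts on $H$ by automorphisms, and the parts $A$ and $B$ of $H$ are orbits;
\item for every mirror $M$, each edge of $H$ lies in $M^+$ or in $M^-$;
\item the mirrors containing a vertex $u$ intersect in the line $\RR u$.
\end{enumerate}
Moreover, $H$ is connected and has minimum degree at least two.
\end{lemma}

\begin{proof}
Since $|I|=|S|-1$, the mirrors $\alpha_s^\perp$ with $s\in I$ meet in a line. Let $a$ be the unit vector of $D$ on this line and define $b$ from $J$ in the same way. By~(b), the stabilisers of $a$ and $b$ are $W_I$ and $W_J$, and the orbits $A=Wa$ and $B=Wb$ are disjoint. Identifying $wW_I$ with $wa$ and $wW_J$ with $wb$ gives (i) and (iii). By~(a), the cone $D$ lies on one side of every mirror. Hence so does $wD$, which contains the edge $\{wa,wb\}$. This gives (ii).

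The component of $H$ containing the edge $\{a,b\}$ is preserved by $W_I$ and $W_J$. As $I\cup J=S$, it is preserved by $W$, so it is all of $H$. Finally, if $s\in I\setminus J$, then $b$ and $sb$ are distinct neighbours of $a$, and the same argument applies to $b$.
\end{proof}

In particular, $e\ge 2t\ge v$ and $2\le v-t\le t$, so $0<c<1$.

\subsection{Folds and the Cauchy--Schwarz inequality}

Let $M$ be a mirror with reflection $\sigma$. The \emph{folds} of a set $U\subseteq V(H)$ in $M$ are
\[
U^+=(U\cap M^+)\cup\sigma(U\cap M^+)\qquad\text{and}\qquad U^-=(U\cap M^-)\cup\sigma(U\cap M^-).
\]
Note that $|U^+|+|U^-|=2|U|$.

Let $G$ be a graph with $n$ vertices and at least one edge, and write $\hom(H,G)$ for the number of homomorphisms from $H$ to $G$. For $U\subseteq Y\subseteq V(H)$, let $N(Y,U)$ be the number of pairs $(\phi,z)$, where $z\in V(G)$ and $\phi$ is a homomorphism from the induced subgraph $H[Y]$ to $G$ that sends every vertex of $U$ to $z$. We only use sets $U$ lying within one part of $H$. For these, $N(Y,U)>0$, since $H$ maps onto an edge of $G$. The next lemma is a mild variant of~\cite[Lemma~2.11]{JS24}.

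\begin{lemma}\label{lem:CS}
For every mirror, $N(Y,U)^2\le N(Y^+,U^+)\,N(Y^-,U^-)$.
\end{lemma}

\begin{proof}
Given $z\in V(G)$ and a map $\psi:Y\cap M\to V(G)$, let $\beta^\pm(z,\psi)$ count the homomorphisms from $H[Y\cap M^\pm]$ to $G$ that extend $\psi$ and send every vertex of $U\cap M^\pm$ to $z$. By Lemma~\ref{lem:model}(ii), the two sides can be chosen independently, so $N(Y,U)=\sum_{z,\psi}\beta^+\beta^-$. The pair $(Y^+,U^+)$ agrees with $(Y,U)$ on $M^+$ and is invariant under the automorphism $\sigma$, which swaps the two sides and fixes $M$ pointwise. The same count therefore gives $N(Y^+,U^+)=\sum_{z,\psi}(\beta^+)^2$ and, likewise, $N(Y^-,U^-)=\sum_{z,\psi}(\beta^-)^2$. Now apply the Cauchy--Schwarz inequality.
\end{proof}

\section{Symmetric maximisers}\label{sec:max}

We work with the part $A$, though everything applies equally to $B$. For $\varepsilon>0$, define the \emph{energy} of $U\subseteq A$ by
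\[
\cE(U)=\sum_{x,y\in U}\varepsilon^{\|x-y\|}.
\]

\begin{lemma}\label{lem:energy}
If $\varepsilon$ is sufficiently small, then $\cE(U^+)+\cE(U^-)>2\cE(U)$ for every $U\subseteq A$ and every mirror $M$ whose reflection $\sigma$ satisfies $\sigma U\neq U$.
\end{lemma}

\begin{proof}
Write $U=P\cup F\cup\sigma Q$, where $F\subseteq M$ and $P,Q\subseteq M^+\setminus M$. Then $P\ne Q$, while $U^+=P\cup F\cup\sigma P$ and $U^-=Q\cup F\cup\sigma Q$. Pairs that are not strictly separated by $M$ contribute equally to the two sides of the claimed inequality. Collecting the other pairs and writing $g=1_P-1_Q$, we get
\[
\cE(U^+)+\cE(U^-)-2\cE(U)=2\sum_{x,y\in P\triangle Q}g(x)g(y)\,\varepsilon^{\|x-\sigma y\|}.
\]
If $h(x)$ is the distance from $x$ to $M$, then $\|x-\sigma y\|^2=\|x-y\|^2+4h(x)h(y)$. Thus, the smallest exponent in the sum occurs only in terms with $x=y$. These have $g(x)g(y)=1$, so the sum is positive for all small $\varepsilon$. There are only finitely many choices of $U$ and $M$.
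\end{proof}

Fix such an $\varepsilon$. Call a positive function $f$ on the subsets of $A$ \emph{fold-convex} if $f(U)^2\le f(U^+)f(U^-)$ for every $U\subseteq A$ and every mirror. Since $|U^+|+|U^-|=2|U|$, this property survives multiplication by $\lambda^{-|U|}$ for any $\lambda>0$. The following maximum principle is the heart of the proof.

\begin{proposition}\label{prop:max}
Let $f$ be fold-convex. Then
\begin{enumerate}[(i)]
\item the maximum of $f$ is attained at $\emptyset$ or at $A$;
\item the maximum of $f$ over nonempty sets is attained at a singleton or at $A$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\cF$ consist of all subsets of $A$ in case (i) and of the nonempty ones in case (ii). Choose $U\in\cF$ to maximise $f(U)$ and, subject to this, to maximise $\cE(U)$. We claim that
\begin{equation}\label{eq:sym}
\text{$U$ is symmetric in every mirror for which $U^+,U^-\in\cF$.}
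\end{equation}
Indeed, for such a mirror, $f(U)^2\le f(U^+)f(U^-)$ forces both folds to maximise $f$ on $\cF$. Neither fold can then have more energy than $U$, so $\sigma U=U$ by Lemma~\ref{lem:energy}.

In case (i), it follows that $U$ is invariant under $W$. As $A$ is an orbit, $U$ is $\emptyset$ or $A$.

In case (ii), let $\bar u$ be the centroid of $U$. If a mirror contains a point $u\in U$, then both folds contain $u$, so~\eqref{eq:sym} shows that the mirror also contains $\bar u$. By Lemma~\ref{lem:model}(iii), $\bar u\in\RR u$ for every $u\in U$. If $\bar u\neq0$, then $U$ consists of unit vectors on the line $\RR\bar u$ and is not an antipodal pair, so it is a singleton. If $\bar u=0$, then $U$ meets both $M^+$ and $M^-$ for every mirror $M$, so all of its folds are nonempty. By~\eqref{eq:sym}, $U$ is invariant under $W$ and hence equals $A$.
\end{proof}

\subsection{Many homomorphisms: the Conlon--Lee bound}

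The first part of the maximum principle gives Sidorenko's inequality for $H$, originally proved in~\cite{CL17}. The \emph{density} of an $n$-vertex graph $G$ is $2e(G)/n^2$.

\begin{proposition}\label{prop:sidorenko}
If $G$ has $n$ vertices and density $p>0$, then $\hom(H,G)\ge n^vp^e$.
\end{proposition}

\begin{proof}
Define $\lambda>0$ by $\hom(H,G)=\lambda^{|A|}n^{|B|}$ and put $f(U)=\lambda^{-|U|}\hom(H[U\cup B],G)$. Since $(U\cup B)^\pm=U^\pm\cup B$ and $N(Y,\emptyset)=n\hom(H[Y],G)$, Lemma~\ref{lem:CS} shows that $f$ is fold-convex. We have $f(\emptyset)=f(A)=n^{|B|}$, so $f(\{u\})\le n^{|B|}$ for $u\in A$ by Proposition~\ref{prop:max}(i). The graph $H[\{u\}\cup B]$ is a star with $d=e/|A|$ leaves together with isolated vertices. Hence, by convexity,
\[
\lambda n^{|B|}\ge \lambda f(\{u\})=n^{|B|-d}\sum_{z\in V(G)}\deg(z)^d\ge n^{|B|+1}p^d.
\]
Thus $\lambda\ge np^d$, which gives the result.
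\end{proof}

\subsection{Few degenerate homomorphisms: the Janzer--Sudakov bound}

For a nonempty set $U\subseteq V(H)$, let $\pi(U)$ be the proportion of homomorphisms from $H$ to $G$ that are constant on $U$, that is, $\pi(U)=N(V(H),U)/\hom(H,G)$. The second part of the maximum principle controls this quantity.

\begin{proposition}\label{prop:degenerate}
If $G$ has an edge, then $\pi(U)\le\pi(A)^{(|U|-1)/(|A|-1)}$ for every nonempty $U\subseteq A$.
\end{proposition}

\begin{proof}
Define $\lambda>0$ by $\lambda^{|A|-1}=\pi(A)$. By Lemma~\ref{lem:CS}, $f(U)=\lambda^{1-|U|}N(V(H),U)$ is fold-convex. It equals $\hom(H,G)$ at every singleton and at $A$. By Proposition~\ref{prop:max}(ii), it is at most $\hom(H,G)$ at every nonempty $U$, which says that $\pi(U)\le\lambda^{|U|-1}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

What remains is routine. We first combine the two inequalities, as in~\cite{JS24}, when the host graph has no large degrees.

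\begin{lemma}\label{lem:bounded}
Let $K\ge1$ and let $G$ be a bipartite graph with $n$ vertices, density $p\ge K^tv^{2v}n^{-c}$ and maximum degree at most $Kpn$. Then $G$ contains at least $\frac12n^vp^e$ labelled copies of $H$.
\end{lemma}

\begin{proof}
A homomorphism that is constant on $A$ sends $B$ into the neighbourhood of a single vertex, so there are at most $n(Kpn)^t$ of them. By Proposition~\ref{prop:sidorenko} and the definition of $c$,
\[
\pi(A)\le\frac{n(Kpn)^t}{n^vp^e}=\frac{K^t}{(pn^c)^{e-t}}\le v^{-2v}.
\]
Proposition~\ref{prop:degenerate} now gives $\pi(\{u,u'\})\le v^{-2}$ for distinct $u,u'\in A$, and the same holds in $B$. Vertices in different parts never have the same image, because $H$ is connected and $G$ is bipartite. Summing over pairs, at least half of the homomorphisms are injective, and there are at least $n^vp^e$ homomorphisms in all.
\end{proof}

We remove the degree condition by a version of the regularisation argument of Erd\H{o}s and Simonovits~\cite{ES70}, which was adapted to supersaturation by Jiang and Yepremyan~\cite{JY20}.

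\begin{proof}[Proof of Theorem~\ref{thm:main}]
As $c<1$, we may fix a positive integer $k$ with $k^{1-c}\ge4^{3e}$. Put $C=2(4k)^tv^{2v}$ and $\delta=2^{-e-1}$. We use induction on $n$. Let $G$ have $n$ vertices and $m\ge Cn^{2-c}$ edges, noting that this forces $n>k$. Let $V_1$ be a set of $\lceil n/k\rceil$ vertices of highest degree and extend it to a partition $V_1,\dots,V_k$ of $V(G)$ into sets of size at most $2n/k$. Every vertex outside $V_1$ has degree at most $2km/n$.

Suppose first that at least $m/2$ edges avoid $V_1$. At least half of these edges form a bipartite graph on $V(G)$. This graph has density $p\ge m/(2n^2)\ge (C/2)n^{-c}$ and maximum degree at most $2km/n\le4kpn$. Lemma~\ref{lem:bounded} with $K=4k$ gives at least $\frac12n^vp^e\ge\delta m^en^{v-2e}$ copies of $H$.

Otherwise, the edges meeting $V_1$ split into $k$ edge-disjoint graphs $G_i\subseteq G[V_1\cup V_i]$, each on at most $4n/k<n$ vertices, with at least $m/2$ edges in total. Keep only those $G_i$ with at least $m/(4k)$ edges; together they still have at least $m/4$ edges. By the choice of $k$, we have $m/(4k)\ge C(4n/k)^{2-c}$, so the induction hypothesis applies to each of them. Since $e\ge v$, the number of copies of $H$ that they supply is at least
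\[
\sum_i\delta\, e(G_i)^e\,v(G_i)^{v-2e}
\ge\delta\cdot\frac m4\Big(\frac m{4k}\Big)^{e-1}\Big(\frac{4n}k\Big)^{v-2e}
=4^{v-3e}k^{e-v+1}\cdot\delta m^en^{v-2e}
\ge\delta m^en^{v-2e}.\qedhere
\]
\end{proof}

\section{Concluding remarks}

Proposition~\ref{prop:degenerate} is sharp: for $G=K_{q,q}$, we have $\pi(U)=q^{1-|U|}$ for every nonempty $U\subseteq A$, so equality holds throughout. For comparison, the argument in~\cite{JS24} uses a percolating sequence of length $\ell$ to obtain $\pi(\{u,u'\})\le\pi(A)^{1/2^\ell}$. For the three-dimensional cube, that exponent is $1/4$, whereas ours is $1/3$. This gain does not affect the value of $c$.

The two applications of the maximum principle make different demands on $H$. Proposition~\ref{prop:sidorenko} does not use Lemma~\ref{lem:model}(iii), so its proof works for any distinct $I,J\subseteq S$ once $a$ and $b$ are taken to be points of $D$ with stabilisers $W_I$ and $W_J$. The condition $|I|=|J|=|S|-1$ is needed for the centroid argument, where the mirrors through a vertex must cut out a line. This gives a geometric explanation for the appearance of the same condition in the characterisation of strong percolation by reflections in~\cite{BCL}.

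\begin{thebibliography}{99}

\bibitem{AKS03}
N. Alon, M. Krivelevich and B. Sudakov.
Tur\'an numbers of bipartite graphs and related Ramsey-type questions.
\emph{Combin. Probab. Comput.}, 12:477--494, 2003.

\bibitem{BCL}
J. Baek, D. Conlon and J. Lee.
On the extremal number of incidence graphs.
arXiv:2501.00521.

\bibitem{B09}
M. Biskup.
Reflection positivity and phase transitions in lattice spin models.
In \emph{Methods of Contemporary Mathematical Statistical Physics}, Lecture Notes in Math. 1970, pages 1--86. Springer, 2009.

\bibitem{CL17}
D. Conlon and J. Lee.
Finite reflection groups and graph norms.
\emph{Adv. Math.}, 315:130--165, 2017.

\bibitem{CL21}
D. Conlon and J. Lee.
On the extremal number of subdivisions.
\emph{Int. Math. Res. Not.}, 2021(12):9122--9145, 2021.

\bibitem{C24}
L. N. Coregliano.
Left-cut-percolation and induced-Sidorenko bigraphs.
\emph{SIAM J. Discrete Math.}, 38:1586--1629, 2024.

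\bibitem{ES70}
P. Erd\H{o}s and M. Simonovits.
Some extremal problems in graph theory.
In \emph{Combinatorial Theory and its Applications I}, pages 377--390. North-Holland, 1970.

\bibitem{FL10}
R. L. Frank and E. H. Lieb.
Inversion positivity and the sharp Hardy--Littlewood--Sobolev inequality.
\emph{Calc. Var. Partial Differential Equations}, 39:85--99, 2010.

\bibitem{FILS78}
J. Fr\"ohlich, R. Israel, E. H. Lieb and B. Simon.
Phase transitions and reflection positivity. I. General theory and long range lattice models.
\emph{Comm. Math. Phys.}, 62:1--34, 1978.

\bibitem{Fu91}
Z. F\"uredi.
On a Tur\'an type problem of Erd\H{o}s.
\emph{Combinatorica}, 11:75--79, 1991.

\bibitem{H90}
J. E. Humphreys.
\emph{Reflection Groups and Coxeter Groups}.
Cambridge University Press, 1990.

\bibitem{JS24}
O. Janzer and B. Sudakov.
On the Tur\'an number of the hypercube.
\emph{Forum Math. Sigma}, 12:e38, 2024.

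\bibitem{JY20}
T. Jiang and L. Yepremyan.
Supersaturation of even linear cycles in linear hypergraphs.
\emph{Combin. Probab. Comput.}, 29:698--721, 2020.

\bibitem{KLLT24}
J. Kim, J. Lee, H. Liu and T. Tran.
Rainbow cycles in properly edge-colored graphs.
\emph{Combinatorica}, 44:909--919, 2024.

\bibitem{MS02}
P. McMullen and E. Schulte.
\emph{Abstract Regular Polytopes}.
Cambridge University Press, 2002.

\end{thebibliography}

\end{document}
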